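# Asymptotically optimal separating path systems in graphs of large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\varepsilon>0$ there is a constant $D$ such that the edges of every $n$-vertex graph of minimum degree at least $D$ can be strongly separated by $(1+\varepsilon)n$ paths. The coefficient $1$ is optimal, and the best previous bound for these graphs was $7.75n$. This establishes the bound $(1+o(1))n$ proposed by Falgas-Ravry, Kittipassorn, Korándi, Letzter and Narayanan whenever the minimum degree tends to infinity, however slowly.

## 1. Introduction

A family of paths in a graph $G$ is *weakly separating* if, for any two distinct edges, some path contains exactly one of them. It is *strongly separating* if, for every ordered pair $(e,f)$ of distinct edges, some path contains $e$ and not $f$. Write $\operatorname{wsp}(G)\le\operatorname{ssp}(G)$ for the minimum sizes of such families.

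Katona asked how large $\operatorname{wsp}(G)$ can be for an $n$-vertex graph. Falgas-Ravry, Kittipassorn, Korándi, Letzter and Narayanan [5] showed that $\operatorname{wsp}(K_n)\ge n-1$, conjectured a linear upper bound, and suggested that the true answer is $(1+o(1))n$. Balogh, Csaba, Martin and Pluhár [1] independently conjectured a linear bound for $\operatorname{ssp}$.

Letzter [10] proved $\operatorname{ssp}(G)=O(n\log^*n)$, and Bonamy, Botler, Dross, Naia and Skokan [2] proved $\operatorname{ssp}(G)\le19n$. The coefficient was reduced to $10$ by Liu, Xu and Yang [12], and to $7.75$ by Cranston, Noyman and Yu [3].

The coefficient $1$ was known only for special classes. Following work of Wickes [13] on cliques, Fernandes, Mota and Sanhueza-Matamala [7] obtained it for cliques and for dense, almost regular, robustly connected graphs. Kontogeorgiou and Stein [9] proved $\operatorname{ssp}(K_n)\le n+9$. Fernandes, Hoppen, Kontogeorgiou, Mota and Peng [6] treated $2$-degenerate graphs and complete bipartite graphs, among others.

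We obtain the coefficient $1$ without assuming density, regularity or connectivity.

**Theorem 1.1.** *For every $\varepsilon>0$ there is $D$ such that every $n$-vertex graph $G$ of minimum degree at least $D$ satisfies*
$$\operatorname{ssp}(G)\le(1+\varepsilon)n.$$
*More generally, every $n$-vertex graph with $z$ vertices of degree less than $D$ satisfies $\operatorname{ssp}(G)\le(1+\varepsilon)n+21z$.*

Disjoint unions of large cliques show that the coefficient $1$ is optimal, even for weak separation. In particular, the three main linear bounds of [5] all hold with coefficient $1+o(1)$.

**Corollary 1.2.** *Fix $c>0$. We have $\operatorname{ssp}(G)\le(1+o(1))n$ in each of the following cases:*

1. *$G$ has minimum degree at least $cn$;*
2. *every set $U$ of at least $\sqrt n$ vertices spans at least $c|U|^2$ edges;*
3. *$G=G(n,p)$, with high probability, for any $p=p(n)$.*

Some hypothesis is necessary in Theorem 1.1, since disjoint copies of $K_4$ have $\operatorname{ssp}=5n/4$ (see [3]). For weak separation the question without a degree hypothesis remains open. By taking disjoint copies, it is equivalent to the *exact* inequality $\operatorname{wsp}(G)\le|V(G)|$ for every graph. We do not prove that inequality, and we do not improve $7.75n$ for graphs in which most degrees are small.

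**Outline.** After a few edges are deleted, a graph whose degrees lie at one scale splits into a small-set expander and small dense pieces. The expander needs very few paths (Section 4). The dense pieces need one path per vertex (Section 5). Vertices of much larger degree can also force one path per vertex, as in $K_{d,n-d}$. We avoid paying twice by extending the paths already built (Lemma 3.1). Finally, one greedy process handles the remaining edges of all scales together (Lemma 3.2).

## 2. Conventions and tools

Paths may be trivial (a single vertex), and families may contain repeated paths. A family of paths

- *isolates* an edge set $F$ if $F$ is the intersection of the edge sets of a nonempty subfamily;
- *pins* an edge $e$ if two of its members have $e$ as their only common edge;
- is *rooted at* a vertex set $X$ if it has distinct members $P_x$, $x\in X$, such that $x$ is an end of $P_x$.

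A pinned edge is isolated, and adding paths preserves isolation. A family that isolates every single edge is strongly separating.

A *cherry* is a path with two edges, and its *centre* is its middle vertex.

**Pairing.** Given a set of edges at one vertex, we can set aside at most three of them and partition the rest into cherries in two ways, so that each edge is the intersection of its two cherries. Indeed, if there are at least four edges, keep an even number, order them cyclically, and take the two pairings of consecutive edges.

We use the theorems of Dirac and Vizing, and the inequalities of Chernoff and McDiarmid. We use supersaturation: for a fixed complete bipartite graph $B$, an $N$-vertex graph with $\Omega(N^2)$ edges contains $\Omega(N^{|V(B)|})$ copies of $B$. We also need two further results.

**Theorem A** [2]. *Every $n$-vertex graph has at most $19n$ paths that isolate each of its edges.*

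**Theorem B** (a special case of Ehard, Glock and Joos [4, Theorem 1.2]). *Fix $r\ge2$ and $\delta\in(0,1)$, and let $d\to\infty$. Let $\mathcal H$ be an $r$-uniform hypergraph with maximum degree at most $d$, maximum codegree at most $d^{1-\delta}$, and at most $d^2$ edges. Given at most $d^2$ sets $F\subseteq E(\mathcal H)$, each of size at least $d^{1+\delta}$, there is a matching containing $(1\pm o(1))|F|/d$ edges of each $F$.*

## 3. Two greedy lemmas

Both proofs keep a path, called a *token*, at each of certain vertices. A token ends at the vertex where it is kept, and it moves by being extended. To *retire* a token is to leave it in the family permanently and replace it by a new trivial path. Related ideas appear in perfect path double covers [11], in [6], and in the pedestrian argument presented by Winkler [14].

**Lemma 3.1.** *Let $\ell\ge1$. In a graph $J$, let $X$ be a set of vertices of degree at most $\ell$, and let $Y$ be the set of vertices with at least $20\ell$ neighbours in $X$. Let $\mathcal P$ be a family of paths in $J-Y$, rooted at $X$, that uses each edge at most four times.*

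*Then $J$ has a family of at most $|\mathcal P|+4e(J)/\ell$ paths, rooted at $X$, that pins every $X$–$Y$ edge and every edge pinned by $\mathcal P$. It uses each $X$–$Y$ edge twice, and every other edge as often as $\mathcal P$ does.*

*Proof.* Note that $X\cap Y=\varnothing$. The initial tokens are the paths $P_x$, $x\in X$. We process the vertices $y\in Y$ one at a time. No path contains $y$ before it is processed.

First retire every token with at least $\ell$ edges. Call distinct $x,x'\in N(y)\cap X$ *compatible* if their current tokens satisfy
$$x'\notin V(P_x),\qquad x\notin V(P_{x'}),\qquad E(P_x)\cap E(P_{x'})=\varnothing.$$
Each edge is used at most four times. So for fixed $x$ these conditions exclude at most $\ell$, $4\ell$ and $3\ell$ vertices $x'$, respectively. Since $|N(y)\cap X|\ge20\ell$, Dirac's theorem gives a Hamilton cycle $x_1\dots x_k$ in the compatibility graph.

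For every $i$ modulo $k$, extend $P_{x_i}$ along $x_iyx_{i+1}$ and make it the token at $x_{i+1}$. It remains a path. The edge $x_iy$ enters exactly two paths. These were edge-disjoint and, as $k\ge3$, they gain only this common edge. Two paths that already share an edge never gain another common edge, so pinned edges stay pinned.

The final total length is at most $4e(J)$. Hence there are at most $4e(J)/\ell$ retirements. ∎

A *link* is an edge or a cherry. Let $Q_1,\dots,Q_m$ be edge-disjoint links in an $n$-vertex graph, and suppose each end $u$ of a link is given a set $S_u\subseteq N(u)$. For a link $Q$ with ends $u,v$, put $S(Q)=S_u\cup S_v$.

For $i<j$, say that $Q_i$ *obstructs* $Q_j$ if they share a vertex, with one exception: it does not obstruct $Q_j$ if $Q_i,Q_{i+1},\dots,Q_j$ are all cherries with the same centre and $S(Q_i)\cap S(Q_j)=\varnothing$.

**Lemma 3.2.** *Let $0<\alpha\le1/5$ and $1\le t_1\le\dots\le t_m$. Suppose that, for every $j$, at most $t_j$ links obstruct $Q_j$, and both ends $u$ of $Q_j$ satisfy $|S_u|\ge40t_j/\alpha$. Then some family of at most*
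$$5\alpha n+5\sum_j1/t_j$$
*paths isolates each of the sets $E(Q_j)$.*

*Proof.* Choose disjoint random sets $W_1,\dots,W_5$ by placing each vertex, independently, in $W_a$ with probability $\alpha$ for each $a$. Call $Q_j$ *bad* if $|S_u\cap W_a|<20t_j$ for some end $u$ and some $a$. By Chernoff's inequality this has probability at most $10e^{-5t_j}\le1/t_j$. Fix an outcome in which
$$\sum_a|W_a|+\#\{\text{bad links}\}\le5\alpha n+\sum_j1/t_j.$$
Take each bad link as a path. Assign every other link to two sets $W_a$ that are disjoint from it.

Fix $W=W_a$, put a trivial token at each vertex of $W$, and process the links assigned to $W$ in order. For a link $Q_j$ with ends $u,v$, we shall choose distinct $w\in S_u\cap W$ and $w'\in S_v\cap W$. The tokens at $w$ and $w'$ then exchange places by traversing the *route* $wQ_jw'$ in opposite directions. Either token is retired if it now consists of at least $t_j$ routes. We maintain that tokens are paths, routes are edge-disjoint, and two paths share at most one route.

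Just before $Q_j$ is processed, every token consists of fewer than $t_j$ routes. It therefore contains at most $2t_j$ vertices of $W$, and shares a route with at most $t_j$ other paths.

Suppose a token kept in $S(Q_j)$ meets $Q_j$. Then it has traversed an earlier link $Q_i$ that meets $Q_j$. We claim that $Q_i$ obstructs $Q_j$. Otherwise the token contains the common centre of $Q_i,\dots,Q_j$, so it has not moved since traversing $Q_i$. It is then kept in $S(Q_i)$, which is disjoint from $S(Q_j)$, a contradiction. Thus at most $2t_j$ tokens kept in $S(Q_j)$ meet $Q_j$.

Every earlier link with end $u$ obstructs $Q_j$, so at most $t_j$ edges from $u$ to $W$ have been used. Hence there are at least $17t_j$ choices of $w$ for which $uw$ is unused and the token at $w$ avoids $Q_j$. The same holds for $w'$.

Pick $w$ and $w'$ independently and uniformly from these choices. The token at $w$ contains $w'$ with probability at most $2/17$, and likewise with the roles reversed. The tokens are distinct and share a route with probability at most $1/17$. So a valid choice exists.

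At the end, each route is the edge intersection of its two paths. The two routes through a link, coming from different sets $W_a$, share only the edges of the link. Thus every link is isolated.

Give each traversal of $Q_j$ weight $1/t_j$. Each link is traversed at most four times. Each retired token has weight at least $1$, because the $t_j$ are nondecreasing. So there are at most $4\sum_j1/t_j$ retirements. ∎

## 4. Small-set expanders

We contract random connected sets and apply Theorem A to the much smaller quotient. Expansion keeps the edge multiplicities of the quotient bounded independently of the size of the contracted sets.

**Lemma 4.1.** *For every $\beta\in(0,1)$ there is $M\ge1$ such that the following holds for all sufficiently large $\Delta$. Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$. Suppose every set $T$ of at most $M\Delta$ vertices sends at least $\beta\Delta|T|$ edges to its complement. Then some family of at most $\beta n$ paths isolates all but at most $\beta\Delta n$ edges.*

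*Proof.* All degrees lie in $[\beta\Delta,\Delta]$. Let $\Pi$ be the transition matrix of the simple random walk on $H$. Then $\Pi^m(x,y)\le1/(\beta\Delta)$ for $m\ge1$, and $\Pi^m(x,y)\le\Pi^m(y,x)/\beta$ for $m\ge0$.

**Step 1: the walk spreads out.** We show that there are $C,c>0$, depending only on $\beta$, such that
$$\Delta\,\Pi^m(x,y)\le C(e^{-cm}+1/M)\qquad(m\ge1).\tag{1}$$
This is a standard spectral-profile argument (compare [8]).

Write $\|g\|^2=\sum_vd(v)g(v)^2$ and $\mathcal E(g)=\sum_{uv\in E(H)}(g(u)-g(v))^2$. Suppose $g\ge0$ is supported on at most $M\Delta$ vertices. Expansion of its level sets and Cauchy–Schwarz give
$$\beta\|g\|^2\le\sum_{uv\in E(H)}|g(u)^2-g(v)^2|\le\sqrt{2\mathcal E(g)}\,\|g\|.$$
Thus $\mathcal E(g)\ge\beta^2\|g\|^2/2$.

Fix $x$. Put $f_m(v)=f^x_m(v)=\Pi^m(x,v)/d(v)$ and $a_m=\|f_m\|^2$. Since $f_{m+1}(v)$ is the average of $f_m$ over $N(v)$,
$$\sum_v\sum_{u\in N(v)}(f_m(u)-f_{m+1}(v))^2=a_m-a_{m+1}.$$
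Hence $h=f_m+f_{m+1}$ satisfies $\mathcal E(h)\le2(a_m-a_{m+1})$.

Let $\tau=2/(\beta M\Delta^2)$ and $g=\max(h-\tau,0)$. As $\sum_vd(v)h(v)=2$, the support of $g$ has size at most $M\Delta$, and $\|g\|^2\ge\|h\|^2-4\tau\ge a_m-4\tau$. Also $\mathcal E(g)\le\mathcal E(h)$. Therefore
$$a_{m+1}-4\tau\le(1-\beta^2/4)(a_m-4\tau).$$
Since $a_1\le(\beta\Delta)^{-2}$, we get $a_m\le4\tau+(1-\beta^2/4)^{m-1}(\beta\Delta)^{-2}$. Reversibility and Cauchy–Schwarz give $\Pi^{i+j}(x,y)\le\Delta\|f_i^x\|\|f_j^y\|$. Taking $i=\lfloor m/2\rfloor$ and $j=\lceil m/2\rceil$ proves (1) for $m\ge2$, and $m=1$ is immediate.

**Step 2: random clusters.** Let $p\in(0,1)$, to be chosen in terms of $\beta$, and set $M=p^{-4}$. Independently, each vertex points nowhere with probability $p$, and otherwise points to a uniformly random neighbour. The components of the graph of pointer edges are the *clusters*.

Every cluster contains a directed cycle or a vertex that points nowhere. So the expected number of clusters is at most
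$$pn+\sum_x\sum_{m\ge2}(1-p)^m\Pi^m(x,x)=(p+o(1))n.$$
Here and below, $o(1)$ refers to $\Delta\to\infty$, uniformly in $H$.

Two vertices $x,x'$ of one cluster are joined by a *witness*: a path, possibly trivial, with a distinguished vertex towards which all its other vertices point. The expected number of witnesses from $x$ to $x'$ is at most
$$\sum_{i,j\ge0}(1-p)^{i+j}\sum_v\Pi^i(x,v)\Pi^j(x',v)\le\beta^{-1}\Gamma(x,x'),$$
where $\Gamma=\sum_{m\ge0}(m+1)(1-p)^m\Pi^m$. In particular, the ends of a given edge lie in one cluster with probability at most $1/(\beta^2p^2\Delta)=o(1)$.

For an edge $xy$, let $\mu(xy)$ be the number of edges between the clusters of $x$ and $y$ if these differ, and $0$ otherwise. Witnesses in different clusters are vertex-disjoint, and vertex-disjoint potential witnesses occur independently. Hence
$$\mathbb E\mu(xy)\le\beta^{-2}\Delta\,(\Gamma\Pi\Gamma)(x,y)=\beta^{-2}\sum_{m\ge0}\binom{m+3}{3}(1-p)^m\Delta\,\Pi^{m+1}(x,y).$$
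We have $\sum_m\binom{m+3}{3}(1-p)^m=p^{-4}=M$. So (1) bounds this expectation by a constant $C'$ that depends on $\beta$ but **not on $p$**.

Set $k=\lceil4C'/\beta\rceil$ and $p=\beta/(95k)$. Call an edge *good* if $1\le\mu\le k$. Each edge fails to be good with probability at most $\beta/4+o(1)$.

**Step 3: contraction.** Take two independent samples. The expected number of common pointer edges is at most $e(H)(2/(\beta\Delta))^2=o(n)$. By Markov's inequality, with probability at least $1-1/4-2/5-o(1)>0$ both of the following hold:

- all but at most $\beta\Delta n$ edges are good in both samples;
- the two numbers of clusters and the number of common pointer edges sum to at most $5pn$.

Fix such samples, and delete the common pointer edges from the second. This only splits clusters, so good edges stay good. There are now at most $5pn$ clusters in total.

In each sample, contract the clusters and partition the good edges into $k$ simple graphs on the set of clusters. Apply Theorem A to each of these graphs. Lift every resulting path to a path of $H$ by using pointer edges inside the clusters. This gives at most $19k\cdot5pn=\beta n$ paths.

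Suppose $e$ is good in both samples. In either sample, the intersection of the lifted paths containing $e$ consists of $e$ and possibly some pointer edges of that sample. The samples have no common pointer edge, so $e$ is isolated. ∎

## 5. Dense pieces

A graph is *$\lambda$-cut-dense* if every partition $(B,B')$ of its vertices has at least $\lambda|B||B'|$ crossing edges.

As in [7], we use a hypergraph matching to give the edges distinct pairs of labels, and then join each label class into a path. To allow arbitrary degrees, we label complete bipartite blocks instead of single edges.

**Lemma 5.1.** *Let $\lambda,\eta\in(0,1)$ and let $N$ be sufficiently large. Let $K$ be an $N$-vertex graph with a vertex set $C$ such that $K[C]$ is $\lambda$-cut-dense and every vertex of $K$ has at least $\lambda N$ neighbours in $C$.*

*For every $A\subseteq V(K)$ there is a family of at most $(1+\eta)|A|$ paths in $K$ that is rooted at $A$, uses each edge at most twice, and pins all edges of $K[A]$ outside a subgraph of maximum degree at most $\eta N$.*

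*Proof.* Put $s=|A|$. We may assume $s>\eta N$, since otherwise trivial paths suffice. Choose a constant $\xi$ sufficiently small in terms of $\lambda$ and $\eta$.

**Step 1: short connections.** We claim that any distinct vertices $u,v$ are joined by $\Omega_\lambda(N^{r-1})$ paths of some length $r=r(u,v)$, where $2\le r=O_\lambda(1)$.

Let $B_1=N(u)\cap C$. Obtain $B_{i+1}$ from $B_i$ by adding all vertices of $C$ with at least $\lambda^2N/2$ neighbours in $B_i$. While $|C\setminus B_i|\ge\lambda N/2$, cut-density shows that at least $\lambda^3N/4$ new vertices are added. So for some $i=O_\lambda(1)$ we have $|C\setminus B_i|<\lambda N/2$, and $v$ has at least $\lambda N/2$ neighbours in $B_i$.

Give a walk of length $r$ weight $N^{1-r}$. By induction, the walks of lengths $1,\dots,i$ from $u$ to any given vertex of $B_i$ have total weight at least $(\lambda^2/2)^{i-1}$. Hence there are $\Omega_\lambda(N^{r-1})$ walks from $u$ to $v$ of some length $r\in[2,i+1]$. All but $O_\lambda(N^{r-2})$ of them are paths.

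**Step 2: blocks.** An *$h$-block* is a copy of $K_{h,3h^2}$. Write its sides as $\{y_1,\dots,y_h\}$ and $\{x_j:j\in\mathbb Z_{3h^2}\}$, and put $a_i=i(i+1)/2$. Its *segments* are the paths
$$x_{j+a_0}\,y_1\,x_{j+a_1}\,y_2\cdots y_h\,x_{j+a_h}\qquad(j\in\mathbb Z_{3h^2}).$$
The edge $y_ix_j$ lies in exactly the two segments indexed by $j-a_{i-1}$ and $j-a_i$. These indices differ by $i$, and $3h^2>2h$, so distinct edges lie in distinct pairs of segments. Each $y_i$ lies in $3h^2$ segments and is an end of none. Each $x_j$ lies in $h+1$ segments and is an end of two.

Fix $h=\lceil1/\xi\rceil$. We greedily choose edge-disjoint blocks in $K[A]$. Call a pair of vertices *full* once it lies in at least $\sqrt N$ chosen blocks. We never choose a block containing a full pair. Each vertex lies in fewer than $N$ blocks, and hence in $O(\sqrt N)$ full pairs.

By supersaturation, we can choose $h$-blocks until fewer than $\xi^2N^2$ edges are uncovered. Let $Y$ be the set of vertices that still have at least $\eta N/2$ uncovered edges. Then $|Y|\le\xi N$. Next choose $1$-blocks, which are three-edge stars, centred in $Y$, until every vertex has fewer than $\eta N/2$ uncovered edges. Finally, for each $v\in A$, add a *root block* whose only segment is the trivial path $v$.

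A vertex is on the larger side of at most $N/h+|Y|\le2\xi N$ blocks. It is therefore an end of at most $5\xi N$ segments. The number of segments containing it is at most
$$s+2\xi N+1\le q:=\lfloor(1+\eta/2)s\rfloor.$$

**Step 3: labels.** To *label* a block is to give its segments distinct labels from $[q]$. Each edge of the block then receives a pair of labels. We shall label all but $o(N)$ of the blocks at each vertex, and all but $o(N)$ of the root blocks, so that:

(a) segments with the same label are vertex-disjoint;

(b) distinct edges receive distinct pairs of labels;

(c) root blocks receive distinct labels.

Define a hypergraph whose vertices, called *resources*, are the blocks, the pairs $(v,c)\in A\times[q]$, the unordered pairs of labels, and symbols $(*,c)$ for $c\in[q]$. Put $k=3h^2$. For each block and each sequence of $k$ distinct labels, label the segments in order, ignoring surplus labels. Form a hyperedge containing:

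- the block itself;
- every $(v,c)$ such that $v$ lies on its segment labelled $c$;
- the label pairs of its edges;
- $(*,c)$, if it is a root block labelled $c$.

Pad the hyperedges with private new vertices to make them distinct and of equal bounded size. A matching gives a labelling that satisfies (a)–(c).

Every block has degree $d=q(q-1)\cdots(q-k+1)=\Theta(N^k)$. Every other resource has degree at most $d$, because each vertex is in at most $q$ segments, there are at most $\binom q2$ edges in blocks, and there are at most $q$ root blocks.

Consider two resources that together name $j$ distinct labels. Any one block contributes $O(d/N^j)$ to their codegree.

- If $j=0$, both resources are blocks and the codegree is zero.
- If $j=1$, only $O(\sqrt N)$ blocks contribute, by the rule on full pairs.
- If $j=2$, one of the resources is not a label pair, so $O(N)$ blocks contribute.
- If $j\ge3$, we use that there are $O(N^2)$ blocks in all.

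So all codegrees are $O(d/\sqrt N)$, which is at most $d^{1-\delta}$ for $\delta=1/(3k)$. There are $O(N^2d)\le d^2$ hyperedges.

Apply Theorem B to the set of hyperedges of root blocks and, for each $v$, to the set of hyperedges whose block contains $v$. Omit any $v$ lying in fewer than $d^\delta=o(N)$ blocks. This gives the required labelling. Discard the unlabelled blocks.

**Step 4: making room.** Discard each remaining non-root block independently with probability $\rho=\eta/4$. By concentration, with high probability every vertex is incident with at most $\eta N/2+\rho N+o(N)\le\eta N$ edges of $K[A]$ outside surviving blocks.

Call a $u$–$v$ path of length $r=r(u,v)$ *free for $c$* if none of its edges is in a surviving block, and none of its inner vertices is on a surviving non-root segment labelled $c$. By (a), each such path is free with probability at least $\rho^{2r}$.

Fix $u,v,c$. There are $O(N)$ blocks that contain $u$ or $v$ or use the label $c$. Each affects the number of free paths by $O(N^{r-2})$. Each of the other $O(N^2)$ blocks affects it by $O(N^{r-3})$. The squares of these effects sum to $O(N^{2r-3})$.

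By Step 1, McDiarmid's inequality and a union bound, with high probability there are at least $\sigma N^{r-1}$ free paths for all $u,v,c$. Here $\sigma>0$ depends only on $\lambda$ and $\eta$, and not on $\xi$. Fix an outcome with both properties.

**Step 5: joining.** By (a) and (c), each label has at most $N/(2h+1)+|Y|+1\le2\xi N$ surviving segments. Order and orient them, placing the root segment last if there is one. We join consecutive segments greedily by paths free for their label, called *connectors*. There are at most $4\xi N^2$ connectors in all.

A connector for label $c$ must avoid all edges of earlier connectors. Its inner vertices must avoid the root segment of $c$, the earlier connectors for $c$, and every vertex that is already inner to at least $\sqrt\xi N$ connectors.

These rules forbid $O_\lambda(\sqrt\xi N)$ inner vertices. Each vertex is an end of at most $5\xi N$ connectors, so the earlier connectors form a graph of maximum degree $O_\lambda(\sqrt\xi N)$. Since $r\ge2$, the rules exclude only $O_\lambda(\sqrt\xi N^{r-1})<\sigma N^{r-1}$ paths. Thus a connector is always available.

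We obtain at most $q$ paths. Each connector edge lies in only one of them, so by (b) every edge of a surviving block is pinned. Add a trivial path for each of the $o(N)$ discarded root blocks. The family is now rooted at $A$ and has at most $(1+\eta)s$ members. ∎

## 6. One degree scale

**Proposition 6.1.** *Let $\varepsilon,\gamma>0$ and let $\Delta$ be sufficiently large. Every $n$-vertex graph $H$ of maximum degree at most $\Delta$ has path families $\mathcal P$ and $\mathcal Q$ such that:*

- *$|\mathcal P|\le(1+\varepsilon)n$ and $|\mathcal Q|\le\varepsilon n$;*
- *$\mathcal P$ is rooted at $V(H)$ and uses each edge at most four times;*
- *the edges neither pinned by $\mathcal P$ nor isolated by $\mathcal Q$ form a graph of maximum degree at most $\gamma\Delta$.*

*Proof.* Choose $\kappa$, then $\theta$, then $\beta$, each sufficiently small in terms of $\varepsilon$, $\gamma$ and the preceding choices. Take $M=M(\beta)$ from Lemma 4.1.

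Repeatedly remove a set $T$ of at most $M\Delta$ vertices that sends fewer than $\beta\Delta|T|$ edges to the other remaining vertices. Let $U$ be the set left when this stops. Apply Lemma 4.1 to $H[U]$ and put the resulting paths in $\mathcal Q$.

Repeatedly split each removed set along cuts $(B,B')$ with fewer than $(\beta/M)|B||B'|$ edges. The resulting *pieces* are $(\beta/M)$-cut-dense. At most $(\beta/M)\binom{|T|}2\le\beta\Delta|T|$ edges are cut inside $T$.

Let $L$ consist of the edges cut in these two processes and the edges of $H[U]$ that were not isolated. Then $e(L)\le3\beta\Delta n$. It remains to treat the graph $J$ formed by $L$ and the edges inside pieces. Partition $V(H)$ into three sets:

- $Z$ consists of the vertices with $d_L(v)\ge\theta\Delta$, so $|Z|\le6\beta n/\theta$;
- $R$ consists of the vertices outside $Z$ that lie in a piece and have at least $\kappa\Delta$ neighbours in it;
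- $X$ consists of all other vertices, so $d_J(x)\le2\kappa\Delta$ for $x\in X$.

Say that $y\in Z$ is *attached* to a piece $C$ if it has at least $\theta\Delta$ edges of $L$ to $C\cap R$. Call these edges *attachment edges*. The following five cases cover $E(J)$.

**(i) Edges meeting $X$.** There are at most $2\kappa\Delta n$ of these. Apply Lemma 3.1 to the graph they form, with $\ell=\sqrt\kappa\Delta$ and trivial initial paths. This adds at most $|X|+8\sqrt\kappa n$ paths to $\mathcal P$. They are rooted at $X$ and use each edge at most twice. The unpinned edges have maximum degree at most $20\sqrt\kappa\Delta$.

**(ii) Edges of $L$ inside $Z$.** By Theorem A, we isolate these by adding at most $19|Z|$ paths to $\mathcal Q$.

**(iii) Edges of $L$ inside $R$.** We leave these untreated. They have maximum degree at most $\theta\Delta$.

**(iv) Edges of $L$ between $Z$ and $R$, other than attachment edges.** Apply pairing at every $y\in Z$. The edges set aside have maximum degree at most $\theta\Delta$. For each of the two resulting systems of cherries, list the cherries with the same centre consecutively. For $x\in R$, let $S_x$ be its neighbourhood in its piece.

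A cherry $xyx'$ shares an end with at most $2\theta\Delta$ others. Any other cherry obstructing it has centre $y$ and an end in the piece of $x$ or of $x'$. There are at most $2\theta\Delta$ of these, because $y$ is attached to neither piece.

Thus Lemma 3.2 applies with $\alpha=\kappa$ and all $t_j=4\theta\Delta$, provided $\theta\le\kappa^2/160$. The two applications isolate all paired edges, and add at most $(10\kappa+8\beta/\theta)n$ paths to $\mathcal Q$.

**(v) Attachment edges, and edges inside pieces that avoid $X$.** A piece with fewer than $\kappa\Delta$ vertices contains no vertex of $R$, so it has no attachment edges. We leave its edges untreated.

For every other piece $C$, form $K_C$ from $H[C]$ by adding the vertices attached to $C$ and their attachment edges to $C$. Vertices of $R$ have $L$-degree below $\theta\Delta$, so at most $|C|$ vertices are added. Hence
$$\kappa\Delta\le|V(K_C)|\le2|C|\le2M\Delta.$$
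Every vertex of $C$ has at least $(\beta/M)(|C|-1)$ neighbours in $C$, and every attached vertex has at least $\theta\Delta$. So Lemma 5.1 applies with
$$\lambda=\beta/(3M),\qquad\eta=\theta^2/(2M),\qquad A=A_C:=V(K_C)\setminus X.$$
Add the resulting paths to $\mathcal P$.

The graphs $K_C$ are edge-disjoint, so these paths use each edge at most twice. A vertex belongs to at most $1+1/\theta$ of the graphs $K_C$. So the unpinned edges of the graphs $K_C[A_C]$ have maximum degree at most $(1+1/\theta)\theta^2\Delta\le2\theta\Delta$. Each attachment uses at least $\theta\Delta$ edges of $L$, and hence
$$\sum_C|A_C|\le n-|X|+3\beta n/\theta.$$

Finally, add a trivial path at each vertex of $Z$. Then $\mathcal P$ is rooted at $V(H)$, uses each edge at most four times, and satisfies
$$|\mathcal P|\le|X|+8\sqrt\kappa n+(1+\eta)\Big(n-|X|+\frac{3\beta n}\theta\Big)+|Z|\le(1+\varepsilon)n.$$
Also $|\mathcal Q|\le(\beta+10\kappa+122\beta/\theta)n\le\varepsilon n$. The remaining edges have maximum degree at most $(20\sqrt\kappa+\kappa+4\theta)\Delta\le\gamma\Delta$. ∎

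The roots let us pass from maximum degree to average degree.

**Proposition 6.2.** *Let $\varepsilon,\gamma>0$ and let $\Delta$ be sufficiently large. Every $n$-vertex graph $H$ with at most $\Delta n$ edges has at most $(1+\varepsilon)n$ paths that isolate all edges outside a subgraph of maximum degree at most $\gamma\Delta$.*

*Proof.* Put $\zeta=\varepsilon/44$ and $\ell=\Delta/\zeta$. Let $X$ be the set of vertices of degree at most $\ell$. At most $2\zeta n$ vertices lie outside $X$. By Theorem A, at most $38\zeta n$ paths isolate the edges among them. Delete those edges to obtain $J$.

Let $Y$ be the set of vertices with at least $20\ell$ neighbours in $X$. Then $J-Y$ has maximum degree at most $20\ell$. Apply Proposition 6.1 to it, with $(\zeta,\gamma\zeta/20,20\ell)$ in place of $(\varepsilon,\gamma,\Delta)$.

Now apply Lemma 3.1 to $J$ and $\mathcal P$. This pins every edge of $J$ meeting $Y$, keeps all pinned edges pinned, and adds at most $4\zeta n$ paths. Including $\mathcal Q$, we have used at most $(1+44\zeta)n$ paths. ∎

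## 7. All scales

*Proof of Theorem 1.1.* Choose an integer $k\ge\max(5,88/\varepsilon)$, and put
$$\alpha=1/k,\qquad\Lambda=240k^2,\qquad\gamma=\frac{\alpha^2}{80\Lambda^k}.$$
Choose $D_0\ge40/(\alpha\gamma)$ so that Proposition 6.2 holds with parameters $\alpha,\gamma$ for all $\Delta\ge D_0$. Set $D=D_0\Lambda^k$.

**Levels.** By averaging, there is $i\in\{0,\dots,k-1\}$ such that, with $\Delta_b=D_0\Lambda^{i+kb}$, at most $\alpha n$ vertices have degree in $\bigcup_{b\ge0}[\Delta_b,\Lambda\Delta_b)$. Define
$$V_0=\{v:d_G(v)<\Delta_0\},\qquad V_b=\{v:\Delta_{b-1}\le d_G(v)<\Delta_b\}\quad(b\ge1).$$
Then $|V_0|\le z$. The *level* of an edge is the least $b$ such that it meets $V_b$. Let $H_b$ be the graph of edges of level $b$, so that $e(H_b)\le\Delta_b|V_b|$. Put
$$U_b=V_b\cup\{v:\Delta_b\le d_G(v)<\Lambda\Delta_b\}\cup\{v:d_{H_b}(v)\ge k\Delta_b\}.$$
The last set is disjoint from $V_b$, and every edge of $H_b$ meets $V_b$. So that set has at most $\alpha|V_b|$ vertices, and $\sum_b|U_b\setminus V_b|\le2\alpha n$.

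**Outer edges.** Call an edge of $H_b$ *outer* if it is not contained in $U_b$. It has the form $xy$, where
$$x\in V_b,\qquad d_G(y)\ge\Lambda\Delta_b,\qquad d_{H_b}(y)<k\Delta_b.$$
At each $x\in V_b$, apply pairing to the outer edges of level $b$. Call the edges set aside *spare*.

For each of the two systems of cherries, list the cherries by increasing level. Give those of level $b$ the parameter $t=6k\Delta_b$, and take $S_u=N_G(u)$. A vertex meets at most $\sum_{a\le b}k\Delta_a\le2k\Delta_b$ outer edges of level at most $b$. Hence a cherry of level $b$ is obstructed by at most $t$ others. Its ends have degree at least $\Lambda\Delta_b=40t/\alpha$. The sum of $1/t$ over the system is at most $\sum_b|V_b|/(6k)\le\alpha n$.

Two applications of Lemma 3.2 therefore isolate all outer edges that are not spare, using at most $20\alpha n$ paths.

**Level $0$.** Use Theorem A on $H_0[U_0]$, and take each spare edge of level $0$ as a path. This needs at most $19|U_0|+3|V_0|$ paths.

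**Levels $b\ge1$.** Let $Z_b$ be the set of vertices outside $U_b$ that meet at least $\gamma\Delta_b$ spare edges of level $b$. Then $|Z_b|\le3|V_b|/(\gamma\Delta_b)\le\alpha|V_b|$.

Consider the graph on $U_b\cup Z_b$ formed by $H_b[U_b]$ and the spare edges of level $b$ that meet $Z_b$. Apply Proposition 6.2 to it with $\Delta=\Delta_b$. This uses at most $(1+\alpha)|U_b\cup Z_b|$ paths.

Let $L_b$ be the graph of edges of level $b$ that are still not isolated, including the remaining spare edges. It has maximum degree at most $2\gamma\Delta_b$, and so has at most $2\gamma\Delta_b|V_b|$ edges.

**The remaining edges.** Regard the edges of $\bigcup_{b\ge1}L_b$ as links, listed by increasing level. Again take $S_u=N_G(u)$, and give edges of level $b$ the parameter
$$t=\frac{\alpha\Delta_{b-1}}{40}=\frac{\alpha\Delta_b}{40\Lambda^k}\ge1.$$
Their ends have degree at least $\Delta_{b-1}=40t/\alpha$. Each is obstructed by at most $2\sum_{a\le b}2\gamma\Delta_a\le8\gamma\Delta_b\le t$ links. The sum of $1/t$ over all links is at most $80\gamma\Lambda^kn/\alpha=\alpha n$. By Lemma 3.2, at most $10\alpha n$ further paths isolate all these edges.

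Every edge is now isolated. Since $\sum_b|U_b\setminus V_b|+\sum_{b\ge1}|Z_b|\le3\alpha n$, the number of paths is at most
$$22|V_0|+(1+\alpha)(n-|V_0|)+19\cdot3\alpha n+30\alpha n\le(1+88\alpha)n+21z.$$
As $88\alpha\le\varepsilon$, this proves the theorem. ∎

Using [3] in place of Theorem A at level $0$ replaces $21z$ by $9.75z$.

*Proof of Corollary 1.2.* Fix $\varepsilon>0$ and take $D$ from Theorem 1.1. Case 1 is immediate. In case 2, for large $n$, fewer than $\sqrt n$ vertices have degree below $D$, since otherwise they would span too few edges.

For case 3, choose a large constant $C=C(\varepsilon)$. If $np\ge C$, then with high probability at most $\varepsilon n$ vertices have degree below $D$, and Theorem 1.1 applies.

Suppose $np<C$. By the standard estimates for degrees and short cycles, with high probability we can delete at most $\varepsilon n$ edges to leave maximum degree at most a constant $\Delta$ and girth greater than $2\Delta+2$. Take the deleted edges as paths, and partition the rest into $\Delta+1$ matchings.

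Put a walker at every vertex. For each matching in turn, exchange the walkers across its edges. Each walker traces a trail of length at most $\Delta+1$, which is a path by the girth condition. Each edge is traversed by exactly two walkers. If two walkers shared two edges, then two successive common edges and the trails between them would form a closed trail of length at most $2\Delta+2$, which is impossible. So these $n$ paths pin every remaining edge. ∎
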